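\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,linktocpage=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{subsection}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\op}{\mathrm{op}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\PSh}{\operatorname{P}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\simp}{\mathbf{\Delta}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
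\newcommand{\DF}{\simp_{\bbF}}
\newcommand{\DFV}{\simp_{\bbF}^{\cV}}
\newcommand{\PCS}{\PSh_{\mathrm{CtsSeg}}(\DFV)}
\newcommand{\OpdV}{\mathrm{Opd}_{\infty}^{\cV}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\hO}{\widehat{\cO}}

\title{A direct proof of the completion theorem for enriched $\infty$-operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of the completion theorem of Chu and Haugseng:
  the complete enriched $\infty$-operads form the localization of all
  continuous Segal presheaves at the fully faithful and essentially
  surjective maps. The idea is to associate to an enriched
  $\infty$-operad and a labelled forest an ordinary Segal space over a
  simplex. This reduces the theorem to filling squares in a Segal
  space, together with descent. We need neither a tensor product with
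  Segal spaces nor any earlier completion theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Segal space offers two ways for objects to be the same: they can be
joined by a path in the space of objects, or by an invertible
arrow. The Segal space is \emph{complete} if the two agree.
Rezk~\cite{Rezk} proved that every Segal space can be made complete,
and that doing so amounts to inverting the fully faithful and
essentially surjective maps. Gepner--Haugseng~\cite{GH} extended this
to enriched $\infty$-categories.

The same issue arises for operads. Building on Barwick's Segal
operads~\cite{Barwick}, Chu--Haugseng~\cite{CH} describe
$\infty$-operads enriched in $\cV$ as \emph{continuous Segal
  presheaves} on an $\infty$-category $\DFV$ of forests with vertices
labelled in $\cV$. Their first main theorem is the analogue of Rezk's
result for these presheaves. It is what identifies the $\infty$-category
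$\OpdV$ of complete objects as the correct homotopy theory of enriched
$\infty$-operads, and it was later extended to properads by
Chu--Hackney~\cite[\S 6]{ChuHackney}.

The proof in \cite{CH} completes $\cO$ by realizing its cotensors with
the contractible groupoids $E^{k}$, and most of the work goes into
making these cotensors available. One first presents continuous Segal
presheaves on a small $\infty$-category (\S\S 2.5--2.6 there), then
studies inner anodyne maps (\S 2.7), constructs a tensoring with Segal
spaces (\S 2.8), and compares it with that of enriched
$\infty$-categories (\S 2.9). The proof is finished using a theory of
pseudo-equivalences (\S 3.4) and the completion theorem of \cite{GH}.

There is also a more recent approach through the Yoneda embedding.
Reutter--Zetto~\cite[\S 7]{RZ} prove the completion theorem for
enriched $\infty$-categories by encoding these as marked module
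categories, and Zetto~\cite{Zetto} treats completeness for enriched
$\infty$-operads by encoding them as marked algebras. The latter work
uses a different model from that of \cite{CH}, and rests on the theory
of monads in an $(\infty,2)$-category of presentably symmetric monoidal
$\cV$-modules.

In this paper we show that the theorem can be proved directly from the
definition of a Segal presheaf, with none of this preparation.

\subsection{Main Result}
We will prove the following, which is Theorem 1.1.1 of \cite{CH} in the
precise form given in \S 3.5 of that paper. The terms are recalled in
\S\ref{sec:presheaves}.

\begin{theorem}[Chu--Haugseng]\label{thm:main}
  Let $\cV$ be a presentably symmetric monoidal $\infty$-category.
  \begin{enumerate}[(i)]
  \item The inclusion $\OpdV \hookrightarrow \PCS$ of the complete
    objects has a left adjoint $\cO \mapsto \hO$, and the unit
    $\cO \to \hO$ is fully faithful and essentially surjective.
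  \item For a map $f \colon \cO \to \cP$ in $\PCS$, the following are
    equivalent:
    \begin{enumerate}[(a)]
    \item $f$ is fully faithful and essentially surjective,
    \item $\widehat{f}$ is an equivalence,
    \item $f^{*} \colon \Map(\cP,\cQ) \to \Map(\cO,\cQ)$ is an
      equivalence for all complete $\cQ$.
    \end{enumerate}
  \item The left adjoint exhibits $\OpdV$ as the localization of $\PCS$
    at the fully faithful and essentially surjective maps.
  \end{enumerate}
\end{theorem}

Our starting point is that the Segal and continuity conditions only
concern the spaces of operations with prescribed colours. They
therefore pass along any fully faithful map of presheaves that is
surjective on objects. So we can build $\cO \to \hO$ among
\emph{arbitrary} presheaves, and it is enough to show that this map is
fully faithful and surjective on objects, and that its target is
complete.

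To prove full faithfulness, we attach to each labelled forest $I$ of
length $n$ an ordinary Segal space $\cO_{I}$ over $\Delta^{n}$
(\S\ref{subsec:forest}). Its arrows are whole layers of operations of
$\cO$, so the enrichment and the branching of $I$ play no further
role. In $\cO_{I}$ we only need the fact that composing with an
equivalence is invertible (\S\ref{subsec:transport}). Completeness
follows from the contractibility of $\Delta^{1}$, and the universal
property is then formal (\S\ref{subsec:completion}). The same argument
proves the theorems of Rezk and Gepner--Haugseng, and it does not use
presentability; see Remark~\ref{rmk:general}.

Several ingredients are borrowed. The formula for $\hO$ is a variant of
Rezk's \cite[\S 14]{Rezk}, with chains of equivalences in place of
$E^{k}$, as in his classification diagram. The use of descent on this
formula also goes back to Rezk, and appears in \cite{GH,CH}. The
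products $I \times q^{*}K$ used below, and the description of Cartesian
lifts as pullbacks of presheaves, are found in
\cite[\S\S 2.7--2.8]{CH}. Related reductions to simplicial spaces occur
in Bergner--Rezk~\cite[\S 8]{BR}, where Segal objects are completed
levelwise, and in Blom--Loubaton--Ruit~\cite{BLR}, where the simplicial
nature of layered trees is used to study exponentiability. Our
contribution is to see that the Segal spaces $\cO_{I}$ make the
tensoring, the pseudo-equivalences and the appeal to \cite{GH}
unnecessary. The dendroidal comparison and the rectification theorem of
\cite{CH} are separate results, which we do not revisit.

\subsection{Notation and Terminology}
\begin{itemize}
\item $\cS$ denotes the $\infty$-category of spaces, and
  $\PSh(\cC)$ that of presheaves of spaces on $\cC$. We identify
  objects with the presheaves they represent, and simplicial sets with
  levelwise discrete simplicial spaces.
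\item A map of spaces is \emph{surjective} if it is so on $\pi_{0}$.
  The colimit of a simplicial object $A$ is written $|A|$.
\item For a Segal space $W$, the fibre of $W_{n} \to W_{0}^{n+1}$ over
  $(x_{0},\ldots,x_{n})$ is written $W(x_{0},\ldots,x_{n})$. The
  homotopy category $hW$ has Hom-sets $\pi_{0}W(x,y)$, and an arrow of
  $W$ is an \emph{equivalence} if it is invertible in $hW$.
\item $W^{\simeq} \subseteq W$ is the simplicial subspace of those
  simplices all of whose edges are equivalences; each $W^{\simeq}_{k}$
  is a union of components of $W_{k}$. Following \cite[\S 6]{Rezk}, $W$
  is \emph{complete} if the degeneracy $W_{0} \to W^{\simeq}_{1}$ is an
  equivalence.
\end{itemize}

Besides the basic language of $\infty$-categories and Segal spaces, the
proof uses the following three standard facts.
\begin{enumerate}[(F1)]
\item If $W$ is a Segal space, then so is the internal Hom $W^{K}$, for
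  any simplicial space $K$ \cite[Theorem 7.1]{Rezk}.
\item Colimits in $\cS$ are stable under pullback. If all naturality
  squares of a map $A \to B$ of simplicial spaces are Cartesian, then
  $A_{0} \to B_{0} \times_{|B|} |A|$ is an equivalence
  \cite[Theorem 6.1.3.9]{HTT}. Moreover, $|{-}|$ preserves finite
  products \cite[\S 5.5.8]{HTT}.
\item Let $L$ be an endofunctor of an $\infty$-category $\cC$ and
  $\eta \colon \id \to L$ a natural transformation such that
  $L\eta_{c}$ and $\eta_{Lc}$ are equivalences for all $c$. Then $L$ is
  left adjoint to the inclusion of its essential image, with unit
  $\eta$, and exhibits this image as the localization of $\cC$ at the
  maps that $L$ inverts \cite[Propositions 5.2.7.4 and 5.2.7.12]{HTT}.
\end{enumerate}

\section{Segal Presheaves and Segal Spaces}\label{sec:presheaves}

This section sets up the objects we work with. In
\S\ref{subsec:defs} we recall the definitions from \cite{CH}, and in
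\S\ref{subsec:ff} we record the formal properties of fully faithful
maps. The Segal spaces $\cO_{I}$ are constructed in
\S\ref{subsec:forest}. Throughout, $\cV$ is a presentably symmetric
monoidal $\infty$-category.

\subsection{Continuous Segal Presheaves}\label{subsec:defs}

\begin{definition}
  Let $\bbF$ be a skeleton of the category of finite sets. A
  \emph{forest of length $n$} is a pair $([n],f)$ with
  $f \colon [n] \to \bbF$ a functor. Forests form a category $\DF$, in
  which a map $([m],g) \to ([n],f)$ consists of
  $\alpha \colon [m] \to [n]$ in $\simp$ and a transformation
  $\phi \colon g \to f\alpha$ with injective components and Cartesian
  naturality squares.

  The \emph{edges} of $([n],f)$ are the elements of
  $\coprod_{i=0}^{n} f(i)$, and its \emph{vertices} are the elements of
  $\coprod_{i=1}^{n} f(i)$. A vertex $c \in f(i)$ is incident to the
  edge $c$ and to the preimages of $c$ in $f(i-1)$. Adding a base point
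  to the set of vertices gives a functor $\DF^{\op} \to \bbF_{*}$ to
  finite pointed sets: the map $(\alpha,\phi)$ sends $c \in f(i)$ to
  $d \in g(j)$ if $\alpha(j-1) < i \leq \alpha(j)$ and $c$ has image
  $\phi_{j}(d)$ in $f(\alpha(j))$, and to the base point if there is no
  such $d$.
\end{definition}

\begin{definition}
  Let $\cV_{\otimes} \to \bbF_{*}^{\op}$ be the Cartesian fibration
  encoding the symmetric monoidal structure of $\cV$, and put
  $\DFV := \DF \times_{\bbF_{*}^{\op}} \cV_{\otimes}$. An object $I$ of
  $\DFV$ is a forest with each vertex labelled by an object of
  $\cV$. The projection
  \[ q \colon \DFV \to \DF \to \simp \]
  is a composite of Cartesian fibrations. For $I$ over $([n],f)$ and
  $\alpha \colon [m] \to [n]$, we write $\alpha^{*}I \to I$ for the
  Cartesian lift. Its source lies over $([m],f\alpha)$, and each of its
  vertices is labelled by the tensor product of the labels of the
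  vertices of $I$ sent to it.
\end{definition}

\begin{notation}
  We write $I|_{i}$ and $I|_{i-1,i}$ for the restrictions of $I$ along
  $\{i\} \subseteq [n]$ and $\{i-1,i\} \subseteq [n]$. Let $\fe$ be the
  forest of length $0$ with one edge; the maps $\fe \to I$ form the set
  $E(I)$ of edges of $I$. Let $\fc_{r}(v)$ be the corolla
  $([1], \mathbf{r} \to \mathbf{1})$ labelled by $v \in \cV$. For a
  vertex $c$ of $I$, let $I_{c} \to I$ be the inclusion of the labelled
  corolla at $c$.

  For any $F \in \PSh(\DFV)$, restriction to edges gives a map
  \[ F(I) \to F(\fe)^{E(I)}, \]
  natural in $I$ and $F$. We call a point $x \in F(\fe)^{E(I)}$ a
  \emph{colouring} of $I$, and write $F(I;x)$ for the fibre over
  it. Restrictions of $x$ are again denoted $x$.
\end{notation}

\begin{definition}\label{def:segal}
  A presheaf $\cO \in \PSh(\DFV)$ is a \emph{Segal presheaf} if for all
  $I$ and all colourings $x$ the map
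  \[ \cO(I;x) \to \prod_{c} \cO(I_{c};x) \]
  is an equivalence, the product being over the vertices of $I$. It is
  \emph{continuous} if in addition the functors
  $\cO(\fc_{r}(-);x) \colon \cV^{\op} \to \cS$ preserve small limits,
  for all $r$ and $x$. The continuous Segal presheaves form a full
  subcategory $\PCS \subseteq \PSh(\DFV)$.
\end{definition}

\begin{remark}
  This is the definition of \cite[\S 2.3]{CH}, written fibrewise. There
  $\cO(I)$ is compared with a limit over the edges and corollas
  included in $I$. The indexing category is equivalent to the incidence
  poset of edges and vertices, so the limit maps to $\cO(\fe)^{E(I)}$
  with fibres $\prod_{c} \cO(I_{c};x)$. Likewise, the limits in
  $\cS_{/\cO(\fe)^{r+1}}$ used there to define continuity are computed
  fibrewise.
\end{remark}

\begin{definition}
  Let $\ell_{m}$ be the restriction of $\fe$ along $[m] \to [0]$, that
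  is, the linear tree with $m$ vertices labelled by the unit of
  $\cV$. For a presheaf $F$, let $UF$ be the simplicial space
  $[m] \mapsto F(\ell_{m})$. If $\cO$ is a Segal presheaf, then $U\cO$
  is a Segal space, its \emph{underlying Segal space}, and $\cO$ is
  \emph{complete} if $U\cO$ is. We write $\OpdV \subseteq \PCS$ for the
  full subcategory of complete objects.
\end{definition}

\subsection{Fully Faithful Maps}\label{subsec:ff}

It is important for us to define full faithfulness without assuming the
Segal condition.

\begin{definition}
  A map $f \colon F \to G$ in $\PSh(\DFV)$ is \emph{fully faithful} if
  $F(I;x) \to G(I;fx)$ is an equivalence for all $I$ and $x$, or
  equivalently if all the squares
  \[
    \begin{tikzcd}
      F(I) \arrow{r} \arrow{d} & G(I) \arrow{d} \\
      F(\fe)^{E(I)} \arrow{r} & G(\fe)^{E(I)}
    \end{tikzcd}
  \]
  are Cartesian. It is \emph{surjective on objects} if
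  $F(\fe) \to G(\fe)$ is surjective. A map $\cO \to \cP$ of Segal
  presheaves is \emph{essentially surjective} if the functor
  $hU\cO \to hU\cP$ is.
\end{definition}

\begin{remark}
  For Segal presheaves it suffices to test full faithfulness on
  corollas, which is the definition in \cite[\S 3.3]{CH}. In
  \cite[\S\S 3.1--3.3]{CH} completeness and essential surjectivity are
  expressed through maps out of the groupoids $E^{k}$. These only see
  the underlying Segal space, and give the usual notions used here by
  \cite[Theorem 6.2]{Rezk}.
\end{remark}

\begin{lemma}\label{lem:ff}
  Let $f \colon F \to G$ and $g \colon G \to H$ be maps in $\PSh(\DFV)$.
  \begin{enumerate}[(i)]
  \item If $g$ is fully faithful, then $f$ is fully faithful if and
    only if $gf$ is.
  \item If $f$ is fully faithful and surjective on objects, then $g$ is
    fully faithful if and only if $gf$ is.
  \item If $f$ is fully faithful and surjective on objects and $F$ is a
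    continuous Segal presheaf, then so is $G$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Part (i) is the 2-of-3 property for
  $F(I;x) \to G(I;fx) \to H(I;gfx)$. If $f$ is surjective on objects,
  then every colouring in $G$ is equivalent to one of the form $fx$, so
  the same maps give (ii). For (iii) it again suffices to consider
  colourings $fx$. The equivalences $F(I;x) \simeq G(I;fx)$ are natural
  in the labels and commute with restriction to corollas, so they carry
  both conditions of Definition~\ref{def:segal} from $F$ to $G$.
\end{proof}

Taking $I = \ell_{1}$, we see that a fully faithful map $\cO \to \cP$
of Segal presheaves induces a fully faithful functor
$hU\cO \to hU\cP$. In particular, it detects equivalences.

\begin{lemma}\label{lem:complete}
  A fully faithful and essentially surjective map $\cO \to \cP$ between
  complete Segal presheaves is an equivalence.
\end{lemma}
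\begin{proof}
  Put $X := U\cO$ and $Y := U\cP$. Since the map is fully faithful and
  detects equivalences, we have
  $X_{1}^{\simeq} \simeq X_{0}^{2} \times_{Y_{0}^{2}} Y_{1}^{\simeq}$.
  By completeness this says that the diagonal
  $X_{0} \to X_{0} \times_{Y_{0}} X_{0}$ is an equivalence, so
  $X_{0} \to Y_{0}$ is an inclusion of components. It is also
  surjective, because equivalent objects of $Y$ lie in the same
  component of $Y_{0}$. Thus $\cO(\fe) \to \cP(\fe)$ is an equivalence,
  and by full faithfulness so is $\cO(I) \to \cP(I)$ for every $I$.
\end{proof}

\subsection{The Segal Space over a Forest}\label{subsec:forest}

Let $q^{*} \colon \PSh(\simp) \to \PSh(\DFV)$ be composition with $q$.
Fix $I \in \DFV$ over $([n],f)$. The identity of $[n]$ gives a map
$I \to q^{*}\Delta^{n}$, and hence a functor
\[ \Phi_{I} \colon \PSh(\simp)_{/\Delta^{n}} \to \PSh(\DFV), \qquad
  K \mapsto I \times_{q^{*}\Delta^{n}} q^{*}K, \]
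which preserves small colimits by (F2). It takes
$\alpha \colon \Delta^{m} \to \Delta^{n}$ to the representable presheaf
$\alpha^{*}I$. Indeed, the value of $\Phi_{I}(\alpha)$ at $J$ is
\[ \Map(J,I) \times_{\Hom(qJ,[n])} \Hom(qJ,[m]), \]
and this is $\Map(J,\alpha^{*}I)$ by the definition of a Cartesian
morphism. It follows that every $\Phi_{I}(K)$ is a small colimit of
representables. In particular, although $\DFV$ is large, the mapping
spaces below are small.

\begin{definition}
  For $F \in \PSh(\DFV)$, the functor $K \mapsto \Map(\Phi_{I}(K),F)$
  takes small colimits to limits, so it is represented by a simplicial
  space over $\Delta^{n}$. We denote this by $F_{I}$. Explicitly,
  \[ (F_{I})_{m} \simeq \coprod_{\alpha \colon [m] \to [n]} F(\alpha^{*}I). \]
\end{definition}

Since $\Phi_{I}(\Delta^{n} \times K) \simeq I \times q^{*}K$, we have an
equivalence
\begin{equation}\label{eq:key}
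  \Map(I \times q^{*}K, F) \simeq
  \Map_{/\Delta^{n}}(\Delta^{n} \times K, F_{I}),
\end{equation}
natural in the simplicial space $K$. For $I = \fe$ we get
$F_{\fe} \simeq UF$ and
\begin{equation}\label{eq:edge}
  \Map(\fe \times q^{*}K, F) \simeq \Map(K, UF).
\end{equation}
We also have $\Phi_{I}(\{i\} \times K) \simeq I|_{i} \times q^{*}K$. Thus
the fibre of $F_{I}$ over the vertex $i$ is $F_{I|_{i}}$, and under
\eqref{eq:key} restriction to $\{i\} \times K$ corresponds to
restriction along $I|_{i} \to I$. Restricting further along the edges
$\fe \to I|_{i}$ gives a map of simplicial spaces
$F_{I|_{i}} \to (UF)^{f(i)}$.

\begin{proposition}\label{prop:forest}
  If $\cO$ is a Segal presheaf, then $\cO_{I}$ is a Segal space, and
  the maps $\cO_{I|_{i}} \to (U\cO)^{f(i)}$ are equivalences.
\end{proposition}
\begin{proof}
  Let $J \in \DFV$ have length $m \geq 1$. The forests $J|_{j}$ have no
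  vertices, so $\cO(J|_{j}) \simeq \cO(\fe)^{E(J|_{j})}$. Hence
  \[ \cO(J) \to \cO(J|_{0,1}) \times_{\cO(J|_{1})} \cdots
    \times_{\cO(J|_{m-1})} \cO(J|_{m-1,m}) \]
  is a map over $\cO(\fe)^{E(J)}$. Each vertex of $J$ lies in exactly
  one $J|_{j-1,j}$, so over a colouring $x$ both sides have fibre
  $\prod_{c} \cO(J_{c};x)$, and the map is an equivalence. Taking
  $J = \alpha^{*}I$ and summing over $\alpha \colon [m] \to [n]$ gives
  the Segal condition for $\cO_{I}$.

  In degree $m$ the second map is $\cO(J) \to \cO(\ell_{m})^{f(i)}$,
  where $J$ is the restriction of $I|_{i}$ along $[m] \to [0]$. This
  labelled forest is a disjoint union of copies of $\ell_{m}$ indexed
  by $f(i)$. So again both sides lie over $\cO(\fe)^{E(J)}$ with fibres
  $\prod_{c} \cO(J_{c};x)$.
\end{proof}

\section{The Completion Theorem}\label{sec:completion}

We now prove Theorem~\ref{thm:main}. In \S\ref{subsec:transport} we
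associate to a Segal presheaf $\cO$ a simplicial presheaf
$\cO^{(\bullet)}$ of chains of equivalences, and show that its
structure maps are fully faithful. In \S\ref{subsec:completion} we show
that its colimit is the completion of $\cO$.

\subsection{Transport along Equivalences}\label{subsec:transport}

\begin{definition}\label{def:chains}
  Let $\cO$ be a Segal presheaf and put $X := U\cO$. For $k \geq 0$ we
  define $\cO^{(k)} \in \PSh(\DFV)$ by the pullback squares
  \[
    \begin{tikzcd}
      \cO^{(k)}(I) \arrow[hook]{r} \arrow{d} &
      \Map(I \times q^{*}\Delta^{k}, \cO) \arrow{d} \\
      (X^{\simeq}_{k})^{E(I)} \arrow[hook]{r} & (X_{k})^{E(I)},
    \end{tikzcd}
  \]
  where the right-hand map restricts to the edges of $I$ and applies
  \eqref{eq:edge}. This is functorial in $I$, $[k]$ and $\cO$. We have
  $\cO^{(0)} \simeq \cO$ and $\cO^{(\bullet)}(\fe) \simeq X^{\simeq}$,
  and the left-hand map is restriction to edges for $\cO^{(k)}$.
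\end{definition}

The goal of this subsection is the following:

\begin{proposition}\label{prop:transport}
  For every $[l] \to [k]$ in $\simp$, the map
  $\cO^{(k)} \to \cO^{(l)}$ is fully faithful.
\end{proposition}

Informally, operations can be moved along equivalences of their colours
in an essentially unique way. We first prove this for Segal spaces.

\begin{lemma}\label{lem:grid}
  Let $W$ be a Segal space, let
  $\gamma_{0},\ldots,\gamma_{n} \in W^{\simeq}_{k}$, and let
  $j \in [k]$. Then evaluation at $j$ gives an equivalence
  \[ W^{\Delta^{k}}(\gamma_{0},\ldots,\gamma_{n}) \to
    W(\gamma_{0}(j),\ldots,\gamma_{n}(j)). \]
\end{lemma}
\begin{proof}
  Both $W$ and $W^{\Delta^{k}}$ are Segal spaces by (F1), so this map
  is the product of the corresponding maps for the pairs
  $(\gamma_{i-1},\gamma_{i})$. We may therefore assume $n = 1$, and
  also $k \geq 1$. The source is then the space of maps
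  $\Delta^{1} \times \Delta^{k} \to W$ that restrict to $\gamma_{i}$ on
  $\{i\} \times \Delta^{k}$.

  Put $M_{t} := W(\gamma_{0}(t),\gamma_{1}(t))$, and let $a_{t}$ and
  $b_{t}$ be the edges from $t-1$ to $t$ of $\gamma_{0}$ and
  $\gamma_{1}$. As $W^{\Delta^{1}}$ is a Segal space, the source is
  \[ Q_{1} \times_{M_{1}} Q_{2} \times_{M_{2}} \cdots
    \times_{M_{k-1}} Q_{k}, \]
  where $Q_{t}$ is the space of squares
  $\Delta^{1} \times \Delta^{1} \to W$ with opposite sides $a_{t}$ and
  $b_{t}$. A square is two triangles glued along an edge, so by the
  Segal condition $Q_{t}$ is the pullback of
  \[ M_{t-1} \xrightarrow{\;b_{t} \circ -\;}
    W(\gamma_{0}(t-1),\gamma_{1}(t))
    \xleftarrow{\;- \circ a_{t}\;} M_{t}. \]
  These two maps are equivalences, since $a_{t}$ and $b_{t}$ are. Hence
  so are both projections $M_{t-1} \leftarrow Q_{t} \to M_{t}$, and
  therefore so is the projection from the iterated fibre product to any
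  $M_{j}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:transport}]
  Composing with a map $[0] \to [l]$ and using
  Lemma~\ref{lem:ff}(i), we reduce to the case of a vertex
  $j \colon [0] \to [k]$. Fix $I$ of length $n$ and a colouring
  $x \in (X^{\simeq}_{k})^{E(I)}$, and put $W := \cO_{I}$. By
  Proposition~\ref{prop:forest}, $W$ is a Segal space, and $x$
  corresponds to a choice, for each $i \in [n]$, of a $k$-simplex
  $\gamma_{i}$ in the fibre of $W$ over $i$. The edges of $\gamma_{i}$
  are invertible in this fibre, which is a power of $X$, and so
  $\gamma_{i} \in W^{\simeq}_{k}$.

  By \eqref{eq:key}, $\cO^{(k)}(I;x)$ is the space of maps
  $\Delta^{n} \times \Delta^{k} \to W$ over $\Delta^{n}$ that restrict
  to $\gamma_{i}$ on $\{i\} \times \Delta^{k}$. The requirement of lying
  over $\Delta^{n}$ is automatic, since maps
  $\Delta^{n} \times \Delta^{k} \to \Delta^{n}$ form a set and are
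  determined by their values on vertices. Thus
  $\cO^{(k)}(I;x) \simeq W^{\Delta^{k}}(\gamma_{0},\ldots,\gamma_{n})$.
  In the same way
  $\cO(I;j^{*}x) \simeq W(\gamma_{0}(j),\ldots,\gamma_{n}(j))$. By the
  naturality of \eqref{eq:key} in $K$, the map between these spaces is
  evaluation at $j$, which is an equivalence by Lemma~\ref{lem:grid}.
\end{proof}

\subsection{Completion}\label{subsec:completion}

\begin{definition}
  For $\cO \in \PCS$, let $\hO := |\cO^{(\bullet)}|$, the colimit being
  formed objectwise in $\PSh(\DFV)$. We write
  $\eta_{\cO} \colon \cO \simeq \cO^{(0)} \to \hO$ for the canonical
  map, which is natural in $\cO$.
\end{definition}

\begin{proposition}\label{prop:unit}
  The map $\eta_{\cO}$ is fully faithful and surjective on objects, and
  $\hO$ is a continuous Segal presheaf.
\end{proposition}
\begin{proof}
  Proposition~\ref{prop:transport} says that, for each $I$, all
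  naturality squares of the map of simplicial spaces
  $\cO^{(\bullet)}(I) \to \cO^{(\bullet)}(\fe)^{E(I)}$ are
  Cartesian. Since $E(I)$ is finite, (F2) gives
  \[ \cO(I) \simeq \cO(\fe)^{E(I)} \times_{\hO(\fe)^{E(I)}} \hO(I), \]
  so $\eta_{\cO}$ is fully faithful. It is surjective on objects because
  $A_{0} \to |A|$ is surjective for any simplicial space $A$. The last
  claim now follows from Lemma~\ref{lem:ff}(iii).
\end{proof}

\begin{proposition}\label{prop:complete}
  The Segal presheaf $\hO$ is complete.
\end{proposition}
\begin{proof}
  Put $X := U\cO$, $G := X^{\simeq}$ and $Y := U\hO$. We have
  $\ell_{m} \simeq \Phi_{\fe}(\Delta^{m}) \simeq \fe \times q^{*}\Delta^{m}$,
  so \eqref{eq:edge} gives
  \[ \Map(\ell_{m} \times q^{*}\Delta^{k}, \cO) \simeq
    \Map(\Delta^{m} \times \Delta^{k}, X), \]
  naturally in $[m]$ and $[k]$. Therefore $Y_{0} \simeq |G|$ and
  $Y_{1} \simeq |Z|$, where $Z \subseteq X^{\Delta^{1}}$ has as
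  $k$-simplices the maps $\Delta^{1} \times \Delta^{k} \to X$ that take
  $\{0\} \times \Delta^{k}$ and $\{1\} \times \Delta^{k}$ into $G$. The
  degeneracy $Y_{0} \to Y_{1}$ is the realization of the composite
  \[ G \to G^{\Delta^{1}} \hookrightarrow Z. \]

  The first map is a simplicial homotopy equivalence, with inverse
  given by evaluation at $0$ and homotopy induced by
  $\min \colon \Delta^{1} \times \Delta^{1} \to \Delta^{1}$. As $|{-}|$
  preserves finite products and $|\Delta^{1}| \simeq *$, it realizes to
  an equivalence.

  For the second map, consider a $k$-simplex of $Z$. The images of the
  edges $(0,a) \to (1,b)$, for $a \leq b$, all agree with that of
  $(0,0) \to (1,k)$ up to composition with equivalences. So either all
  of them are equivalences, in which case the simplex lies in
  $G^{\Delta^{1}}$, or none is. Both alternatives are preserved by the
  simplicial operators. Hence $G^{\Delta^{1}}$ is a coproduct summand of
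  $Z$, and $|G^{\Delta^{1}}| \to |Z|$ is an inclusion of components.

  We conclude that $Y_{0} \to Y_{1}$ is an inclusion of components, and
  that its image contains the image of $(G^{\Delta^{1}})_{0} = G_{1}$
  under $\eta_{\cO}$. It remains to see that every equivalence of $Y$ is
  in this image. The map $X_{1} \simeq Z_{0} \to |Z| \simeq Y_{1}$ is
  surjective, so every equivalence of $Y$ comes from an arrow of
  $X$. That arrow lies in $G_{1}$, since $\eta_{\cO}$ is fully faithful
  and so detects equivalences.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By Propositions~\ref{prop:unit} and \ref{prop:complete},
  $\cO \mapsto \hO$ is an endofunctor of $\PCS$ with values in $\OpdV$,
  and each $\eta_{\cO}$ is fully faithful and surjective on objects, so
  in particular essentially surjective. For a map $f$ consider the
  square
  \[
    \begin{tikzcd}
      \cO \arrow{r}{f} \arrow{d}[swap]{\eta_{\cO}} &
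      \cP \arrow{d}{\eta_{\cP}} \\
      \hO \arrow{r}{\widehat{f}} & \widehat{\cP}.
    \end{tikzcd}
  \]
  By Lemma~\ref{lem:ff}(i) and (ii), $f$ is fully faithful if and only
  if $\widehat{f}$ is. The vertical maps induce equivalences of
  homotopy categories, so $f$ is essentially surjective if and only if
  $\widehat{f}$ is. Applying Lemma~\ref{lem:complete} to $\widehat{f}$,
  we see that (a) and (b) are equivalent.

  In particular, $\widehat{\eta_{\cO}}$ is an equivalence for every
  $\cO$. By Lemma~\ref{lem:complete}, $\eta_{\cQ}$ is an equivalence
  for every complete $\cQ$. This applies to $\cQ = \hO$, and it also
  shows that the essential image of our endofunctor is exactly
  $\OpdV$. Now (F3) gives (i) and (iii). Finally, (b) and (c) are
  equivalent by the adjunction and the Yoneda lemma in $\OpdV$.
\end{proof}

\begin{remark}\label{rmk:general}
  Continuity entered only through Lemma~\ref{lem:ff}(iii), and
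  presentability not at all. The theorem therefore holds for any
  locally small symmetric monoidal $\infty$-category $\cV$, either for
  all Segal presheaves or for those such that the functors
  $\cO(\fc_{r}(-);x)$ are representable. The proof is also unchanged if
  we allow only the linear forests, those with $f(i) = \mathbf{1}$ for
  all $i$. It then gives the completion theorem of \cite{GH} for
  enriched $\infty$-categories, in their Segal presheaf model, and for
  $\cV = *$ it gives that of \cite{Rezk}.
\end{remark}

\end{document}
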